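\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\title[A short proof of scattering for concentrated nonlinearities]{A short proof of scattering for the Schr\"odinger equation with concentrated nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harrop-Griffiths, Killip, and Vi\c san that the one-dimensional Schr\"odinger equation with a defocusing cubic point nonlinearity is globally well-posed and scatters in $L^2(\R)$. No local theory is needed: the values of the solution at the origin, for all positive times at once, solve a strongly monotone equation in $\dot H^{1/4}$. The same observation shows that the flow is globally Lipschitz on $L^2(\R)$, uniformly in time. We also simplify the proof of their companion theorem on strongly concentrated nonlinearities.
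\end{abstract}

\maketitle

\section{Introduction}

This note concerns Schr\"odinger equations on the line whose nonlinearity acts mainly near the origin. Given $g\in L^1(\R)$ with $\int g=1$, which may change sign, and a length scale $\eps>0$, the model is
\begin{equation}\label{NLSg}\tag{NLS$_{g_\eps}$}
i\psi_t=-\psi_{xx}+g_\eps(x)|\psi|^2\psi,\qquad g_\eps(x):=\eps^{-1}g(x/\eps).
\end{equation}
Its formal limit as $\eps\to0$ is
\begin{equation}\label{NLSd}\tag{NLS$_\delta$}
i\psi_t=-\psi_{xx}+\delta(x)|\psi|^2\psi.
\end{equation}
The $H^1$ theory of \eqref{NLSd} goes back to Adami and Teta \cite{AT}, and the limit $\eps\to0$ was justified for $H^1$ data and bounded times in \cite{CFNT,KK}. A survey may be found in \cite{Ten}.

The rescaling $\sqrt\lambda\,\psi(\lambda^2t,\lambda x)$ preserves both \eqref{NLSd} and the $L^2$ norm, so $L^2(\R)$ is the critical space. Local well-posedness and small-data scattering in this space were obtained by Adami, Fukuizumi, and Holmer \cite{AFH}. The large-data problem was settled by Harrop-Griffiths, Killip, and Vi\c san \cite{HKV}. Our purpose is to give a simpler proof of their theorem, for the same class of solutions (see Definition~\ref{d:solution}).

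\begin{thrm}[\cite{HKV}]\label{t:point}
For every $\psi_0\in L^2(\R)$, the equation \eqref{NLSd} has a global solution $\psi$ with $\psi(0)=\psi_0$, which is unique on every interval containing $0$. The map $\psi_0\mapsto\psi$ from $L^2$ to $C_tL^2_x\cap L^4_tC_x$ is Lipschitz on bounded sets, and
\begin{equation}\label{bound}
\int_\R|\psi(t,0)|^4\,dt\lesssim\|\psi_0\|_{L^2}^4.
\end{equation}
The solution scatters: for some $\psi_\pm\in L^2(\R)$,
\begin{equation}\label{scatter}
\lim_{t\to\pm\infty}\|\psi(t)-e^{it\p_x^2}\psi_\pm\|_{L^2}=0.
\end{equation}
\end{thrm}

The proof in \cite{HKV} first develops a critical local theory, including a blowup criterion and a stability argument. It then excludes blowup by an a priori estimate. In Section~\ref{S:3} we replace all of these steps by one inequality. As in \cite{AT}, we work with the Abel equation satisfied by $q(t)=\psi(t,0)$. After applying the Fourier multiplier $1+i\sign(\tau)$ in time, this equation becomes \emph{strongly monotone} in $\dot H^{1/4}(\R)$; see \eqref{monotone}. A single contraction then produces $q$ for all positive times, whatever the size of the data. The same inequality gives uniqueness, continuous dependence, and \eqref{bound}. It also gives an estimate that appears to be new: any two solutions obey
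\begin{equation}\label{Lip}
\sup_{t\in\R}\|\psi(t)-\phi(t)\|_{L^2}\leq 6\,\|\psi(0)-\phi(0)\|_{L^2}.
\end{equation}

The closest precedent for our argument is \cite[Proposition~3.1]{HKV}, where the phase of the Abel kernel is used to discard a term in the a priori estimate for one solution. We use this phase on the difference of two arbitrary functions. The remaining ideas are classical. The iteration that inverts a strongly monotone map is due to Zarantonello \cite{Zar}, and monotonicity methods have long been applied to Volterra equations; see, for example, \cite{Barbu}. Gaining coercivity from the Hilbert transform in time is a device of Kaplan \cite{Kaplan}. Sector inequalities such as \eqref{sector} are familiar from the complex Ginzburg--Landau equation \cite{OY}.

In Section~\ref{S:4} we give a short proof of the second theorem of \cite{HKV}. As there, the smallness required of $\eps$ depends on the data.

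\begin{thrm}[\cite{HKV}]\label{t:conc}
Let $g\in L^1(\R)$ have integral one, and let $\psi$ be the solution of \eqref{NLSd} with data $\psi_0\in L^2(\R)$. There are $\eps_0,r>0$ so that whenever $0<\eps\leq\eps_0$ and $\|\phi_0-\psi_0\|_{L^2}\leq r$, the equation \eqref{NLSg} has a global solution $\phi^\eps$ with data $\phi_0$. This solution is unique on every interval containing $0$, it scatters, and it is a Lipschitz function of $\phi_0$ with values in $C_tL^2_x\cap L^4_tC_x$. Furthermore,
\begin{equation}\label{converge}
\|\phi^\eps-\psi\|_{C_tL^2_x\cap L^4_tC_x}\to0\quad\text{as}\quad(\eps,\phi_0)\to(0,\psi_0).
\end{equation}
\end{thrm}

Here the simplification comes from writing the Duhamel term as an average of translated point sources. Translations act continuously on the solution space, so the error tends to zero in the full Strichartz norm. This removes the frequency cutoffs, the reduction to compactly supported $g$, and the appeal to mass conservation in \cite{HKV}. A weighted norm in the manner of Bielecki \cite{Bie} takes the place of the stopping-time argument.

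\section{Preliminaries and linear estimates}\label{S:2}

Inner products are linear in the second entry, and $\hat q(\tau)=(2\pi)^{-1/2}\int e^{-it\tau}q(t)\,dt$. The letter $C$ in a function space indicates bounded continuous functions with the supremum norm, and $C^0$ indicates those that also vanish at infinity. We write $\cH$ for the Hilbert space $\dot H^{1/4}(\R)$, with
\[
\langle p,q\rangle_\cH=\int_\R|\tau|^{1/2}\,\overline{\hat p(\tau)}\,\hat q(\tau)\,d\tau.
\]

The only estimates we quote are the Strichartz inequality \cite[Theorem~2.3]{Tao} and the Hardy--Littlewood--Sobolev and Sobolev inequalities \cite[Chapter~V]{Stein}:
\begin{gather}
\|e^{it\p_x^2}\varphi\|_{L^4_tL^\infty_x}\lesssim\|\varphi\|_{L^2},\label{Str}\\
\bigl\||t|^{-1/2}*F\bigr\|_{L^4}\lesssim\|F\|_{L^{4/3}},\qquad\|q\|_{L^4}\lesssim\|q\|_\cH.\label{HLS}
\end{gather}
We abbreviate $N(z):=|z|^2z$. By H\"older's inequality, on any interval,
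\begin{equation}\label{Holder}
\|N(q)-N(p)\|_{L^{4/3}}\lesssim\bigl(\|q\|_{L^4}^2+\|p\|_{L^4}^2\bigr)\|q-p\|_{L^4}.
\end{equation}

\begin{defn}\label{d:solution}
Let $\mu=\delta$ for \eqref{NLSd} and $\mu=g_\eps$ for \eqref{NLSg}. A \emph{solution} with data $\psi_0$ on an interval $I\ni0$ is a function $\psi\in C(I;L^2)\cap L^4_{\mathrm{loc}}(I;C(\R))$ such that
\begin{equation}\label{Duhamel}
\psi(t)=e^{it\p_x^2}\psi_0-i\int_0^te^{i(t-s)\p_x^2}\bigl[N(\psi(s))\,\mu\bigr]\,ds\quad\text{for all $t\in I$}.
\end{equation}
The integral converges in $H^{-1}(\R)$.
\end{defn}

Replacing $\psi(t)$ by $\overline{\psi(-t)}$, and $g$ by $\bar g$, reverses time. It therefore suffices to prove everything for $t\geq0$.

Let $X$ be the set of $u\in L^4([0,\infty);C^0(\R))$ for which $t\mapsto e^{-it\p_x^2}u(t)$ extends to a continuous map from $[0,\infty]$ to $L^2(\R)$. Thus every element of $X$ scatters as $t\to+\infty$. For $0<T\leq\infty$, set
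\[
\|u\|_{X_T}:=\sup_{0\leq t<T}\|u(t)\|_{L^2}+\|u\|_{L^4([0,T);C(\R))}.
\]
The choice $T=\infty$ gives a norm $\|u\|_X$ under which $X$ is complete.

The wave emitted by a source of strength $F(t)$ at the origin is
\[
WF(t):=-i\int_0^te^{i(t-s)\p_x^2}\bigl[F(s)\,\delta\bigr]\,ds.
\]

\begin{lem}\label{l:linear}
If $\varphi\in L^2(\R)$ and $F\in L^{4/3}(0,\infty)$, then $e^{it\p_x^2}\varphi$ and $WF$ belong to $X$, and
\begin{equation}\label{linear}
\|e^{it\p_x^2}\varphi\|_X\lesssim\|\varphi\|_{L^2},\qquad\|WF\|_{X_T}\lesssim\|F\|_{L^{4/3}(0,T)}
\end{equation}
uniformly in $T$. For almost every $t>0$ and all $x\in\R$,
\begin{equation}\label{kernel}
WF(t,x)=-e^{i\pi/4}\int_0^t\frac{e^{ix^2/4(t-s)}}{\sqrt{4\pi(t-s)}}\,F(s)\,ds.
\end{equation}
\end{lem}

\begin{proof}
The claims about $e^{it\p_x^2}\varphi$ follow from \eqref{Str} and the density of Schwartz functions. For Schwartz $\varphi$ and $0\leq a<b$, the same inequality gives
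\begin{align*}
\bigl|\bigl\langle\varphi,\,e^{-ib\p_x^2}WF(b)-e^{-ia\p_x^2}WF(a)\bigr\rangle\bigr|
&=\biggl|\int_a^b\overline{(e^{is\p_x^2}\varphi)(0)}\,F(s)\,ds\biggr|\\
&\lesssim\|\varphi\|_{L^2}\|F\|_{L^{4/3}(a,b)}.
\end{align*}
Hence $e^{-it\p_x^2}WF(t)$ is $L^2$-continuous on $[0,\infty]$ and satisfies the $L^2$ part of \eqref{linear}.

By \eqref{HLS}, the integral in \eqref{kernel} converges absolutely for almost every $t$, and its supremum over $x$ has $L^4(0,T)$ norm $\lesssim\|F\|_{L^{4/3}(0,T)}$. For such $t$, it equals $WF(t)$ by Fubini's theorem and the formula for $e^{it\p_x^2}\delta$. It lies in $C^0(\R)$ by the Riemann--Lebesgue lemma, applied in the variable $1/(t-s)$.
\end{proof}

\section{Global existence and scattering for the point nonlinearity}\label{S:3}

In view of \eqref{kernel}, setting $x=0$ in \eqref{Duhamel} leads to the equation
\[
q+K[\one_{[0,\infty)}N(q)]=f
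\]
for $q(t)=\psi(t,0)$, where
\begin{equation}\label{fK}
f(t):=(e^{it\p_x^2}\psi_0)(0)\qquad\text{and}\qquad KF(t):=e^{i\pi/4}\int_{-\infty}^t\frac{F(s)\,ds}{\sqrt{4\pi(t-s)}}.
\end{equation}
Let $V$ be the Fourier multiplier with symbol $1+i\sign(\tau)$. It satisfies
\begin{equation}\label{V}
\Re\langle v,Vv\rangle_\cH=\|v\|_\cH^2\qquad\text{and}\qquad\|Vv\|_\cH=\sqrt2\,\|v\|_\cH.
\end{equation}
We begin by computing the Fourier transforms of $f$ and $KF$. The bound on $f$ is the standard local smoothing estimate \cite{KPV}.

\begin{lem}\label{l:Fourier}
We have $\|f\|_\cH\leq\|\psi_0\|_{L^2}$. The operator $K$ is bounded from $L^{4/3}(\R)$ to $\cH$, and
\begin{equation}\label{VK}
\langle v,VKF\rangle_\cH=\tfrac{1+i}2\int_\R\overline{v(t)}\,F(t)\,dt\quad\text{for all $v\in\cH$ and $F\in L^{4/3}(\R)$}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Str}, \eqref{HLS}, and density, we may take $\psi_0$ and $F$ to be Schwartz. Substituting $\tau=-\xi^2$ in $f(t)=(2\pi)^{-1/2}\int e^{-it\xi^2}\hat\psi_0(\xi)\,d\xi$, we see that $\hat f$ vanishes on $(0,\infty)$ and that $\hat f(-\xi^2)=[\hat\psi_0(\xi)+\hat\psi_0(-\xi)]/(2\xi)$ for $\xi>0$. Therefore
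\[
\|f\|_\cH^2=\tfrac12\int_0^\infty\bigl|\hat\psi_0(\xi)+\hat\psi_0(-\xi)\bigr|^2\,d\xi\leq\|\psi_0\|_{L^2}^2.
\]

The Fresnel integral $\int_0^\infty t^{-1/2}e^{-it\tau}\,dt=\sqrt\pi\,|\tau|^{-1/2}e^{-\frac{i\pi}4\sign(\tau)}$ shows that
\[
\widehat{KF}(\tau)=\frac{1+i}{1+i\sign(\tau)}\cdot\frac{\hat F(\tau)}{2|\tau|^{1/2}}.
\]
So $KF\in\cH$, and \eqref{VK} follows from Plancherel's theorem. Choosing $v=VKF$ in \eqref{VK} and using \eqref{HLS} gives $\|KF\|_\cH\lesssim\|F\|_{L^{4/3}}$.
\end{proof}

The factor $1+i$ in \eqref{VK} is compatible with the cubic nonlinearity:
\begin{equation}\label{sector}
\Re\Bigl\{(1+i)\,\overline{(z-w)}\,\bigl[N(z)-N(w)\bigr]\Bigr\}\geq0\quad\text{for all $z,w\in\C$}.
\end{equation}
Indeed, writing $z=a+b$ and $w=a-b$, we have
\[
\overline{(z-w)}\,\bigl[N(z)-N(w)\bigr]=4\bigl(|b|^4+2|ab|^2+a^2\bar b^2\bigr),
\]
so the left-hand side of \eqref{sector} is at least $4(2-\sqrt2)|ab|^2$.

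\begin{prop}\label{p:Abel}
For any interval $E\subseteq\R$, the map $\Theta(q):=q+K[\one_EN(q)]$ is a bijection of $\cH$ onto itself, and
\begin{equation}\label{inverse}
\|q-p\|_\cH\leq\sqrt2\,\|\Theta(q)-\Theta(p)\|_\cH\quad\text{for all $q,p\in\cH$}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{HLS}, \eqref{Holder}, and Lemma~\ref{l:Fourier}, $\Theta$ maps $\cH$ to itself and is Lipschitz on bounded sets. Combining \eqref{V}, \eqref{VK}, and \eqref{sector} yields the key inequality
\begin{equation}\label{monotone}
\Re\bigl\langle q-p,\,V[\Theta(q)-\Theta(p)]\bigr\rangle_\cH\geq\|q-p\|_\cH^2.
\end{equation}
Cauchy--Schwarz now gives \eqref{inverse}, and hence injectivity.

To solve $\Theta(q)=f$ for a given $f\in\cH$, let $B\subseteq\cH$ be the closed ball about $0$ of radius $\rho:=2\|Vf\|_\cH$. Let $L\geq1$ be a Lipschitz constant for $V\Theta$ on $B$, and set
\[
\Gamma(q):=q-\theta\,V[\Theta(q)-f]\quad\text{with}\quad\theta:=L^{-2}.
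\]
For $q,p\in B$, we expand the square and use \eqref{monotone} to obtain
\[
\|\Gamma(q)-\Gamma(p)\|_\cH^2\leq(1-2\theta+\theta^2L^2)\|q-p\|_\cH^2\leq\bigl(1-\tfrac\theta2\bigr)^2\|q-p\|_\cH^2.
\]
Since $\|\Gamma(0)\|_\cH=\theta\rho/2$, it follows that $\Gamma$ is a contraction of $B$ into itself. Its fixed point satisfies $\Theta(q)=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:point}]
\emph{Existence and scattering.} Define $f\in\cH$ by \eqref{fK}, let $q=\Theta^{-1}(f)$ with $E=[0,\infty)$, and put
\begin{equation}\label{psi}
\psi:=e^{it\p_x^2}\psi_0+W[N(q)].
\end{equation}
As $q\in L^4$, Lemma~\ref{l:linear} shows that $\psi\in X$ and that $\psi(t,0)=f(t)-K[\one_EN(q)](t)=q(t)$ for almost every $t>0$. Thus $\psi$ is a solution on $[0,\infty)$, and it scatters because it lies in $X$.

\emph{Bounds and dependence on the data.} Let $p$ and $\phi$ be built in the same way from data $\phi_0$. By \eqref{HLS}, \eqref{inverse}, and Lemma~\ref{l:Fourier},
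\[
\|q-p\|_{L^4}\lesssim\|\psi_0-\phi_0\|_{L^2}.
\]
The case $\phi_0=0$, for which $p=0$, gives \eqref{bound}. Then \eqref{psi}, \eqref{linear}, and \eqref{Holder} give
\[
\|\psi-\phi\|_X\lesssim\bigl(1+\|\psi_0\|_{L^2}^2+\|\phi_0\|_{L^2}^2\bigr)\|\psi_0-\phi_0\|_{L^2}.
\]

\emph{Uniqueness.} Let $u$ be any solution on $E=[0,T]$ with data $\psi_0$. Put $F:=\one_EN(u(\cdot,0))\in L^{4/3}$ and $\tilde q:=f-KF\in\cH$. By \eqref{Duhamel} and \eqref{kernel}, $\tilde q=u(\cdot,0)$ almost everywhere on $E$. Hence $F=\one_EN(\tilde q)$ and $\Theta(\tilde q)=f$. As $\Theta$ is injective, $\psi_0$ determines $\tilde q$, and so also $F$ and $u=e^{it\p_x^2}\psi_0+WF$.
\end{proof}

\begin{rem}
The estimate \eqref{Lip} is not needed for either theorem, but it follows quickly. Fix $T>0$ and put $G:=\one_{[0,T]}[N(\psi(\cdot,0))-N(\phi(\cdot,0))]$. Let $\tilde q,\tilde p$ be associated to $\psi,\phi$ as in the proof of uniqueness. Then $KG=[\Theta(\tilde q)-\Theta(\tilde p)]-[\tilde q-\tilde p]$, so \eqref{inverse} and Lemma~\ref{l:Fourier} give $\|KG\|_\cH\leq(1+\sqrt2)\|\psi_0-\phi_0\|_{L^2}$. For Schwartz $\varphi$ and $v(t):=(e^{it\p_x^2}\varphi)(0)$, Lemma~\ref{l:Fourier} also gives
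\[
\bigl|\bigl\langle e^{iT\p_x^2}\varphi,WG(T)\bigr\rangle\bigr|=\Bigl|\int\bar v\,G\,dt\Bigr|=\sqrt2\,\bigl|\langle v,VKG\rangle_\cH\bigr|\leq2\|\varphi\|_{L^2}\|KG\|_\cH.
\]
As $\psi(T)-\phi(T)=e^{iT\p_x^2}(\psi_0-\phi_0)+WG(T)$, we obtain \eqref{Lip} with the constant $3+2\sqrt2<6$.
\end{rem}

\section{Global existence and scattering for concentrated couplings}\label{S:4}

We regard the coupling $g_\eps$ as a superposition of point sources. Let $S_yw(t,x):=w(t,x-y)$. For $u\in L^4([0,\infty);C(\R))$, the wave emitted from the point $y$ is
\[
W_y[u]:=S_yW\bigl[N(u(\cdot,y))\bigr].
\]

\begin{lem}\label{l:continuity}
For each such $u$, the map $y\mapsto W_y[u]$ is bounded and continuous from $\R$ to $X$.
\end{lem}

\begin{proof}
By dominated convergence, $y\mapsto N(u(\cdot,y))$ is bounded and continuous into $L^{4/3}$. Since $W\colon L^{4/3}\to X$ is bounded and each $S_y$ is an isometry of $X$, it remains to check that $S_yw\to w$ in $X$ as $y\to0$, for each $w\in X$. In $L^4_tC_x$, this follows from dominated convergence, because functions in $C^0(\R)$ are uniformly continuous. In $C_tL^2_x$, it holds because translations commute with $e^{-it\p_x^2}$ and the set $\{e^{-it\p_x^2}w(t):t\geq0\}$ is precompact in $L^2$. (This precompactness is also used in \cite[Lemma~4.2]{HKV}.)
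\end{proof}

Given $\eps>0$ and $\phi_0\in L^2(\R)$, we may therefore define
\[
\Phi(u):=e^{it\p_x^2}\phi_0+\int_\R W_{\eps y}[u]\,g(y)\,dy
\]
as a Bochner integral in $X$. By Fubini's theorem, $\Phi(u)$ is the right-hand side of \eqref{Duhamel} for the function $u$, the coupling $g_\eps$, and the data $\phi_0$. On the other hand, the solution of \eqref{NLSd} satisfies $\psi=e^{it\p_x^2}\psi_0+W_0[\psi]$. As $\int g=1$, Lemma~\ref{l:continuity} and dominated convergence yield
\begin{equation}\label{error}
\|\Phi(\psi)-\psi\|_X\lesssim\|\phi_0-\psi_0\|_{L^2}+\int_\R\bigl\|W_{\eps y}[\psi]-W_0[\psi]\bigr\|_X\,|g(y)|\,dy\longrightarrow0
\end{equation}
as $(\eps,\phi_0)\to(0,\psi_0)$.

Thus $\psi$ is almost a fixed point of $\Phi$. To find a true one nearby, we associate to any partition $0=t_0<\dots<t_M\leq\infty$ the quantity
\[
\|u\|_*:=\max_{1\leq m\leq M}2^{-m}\|u\|_{X_{t_m}}.
\]

\begin{lem}\label{l:contraction}
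There is $\eta>0$, depending only on $\|g\|_{L^1}$, with the following property. If $u$ and $v$ have norm at most $2\eta$ in $L^4([t_{m-1},t_m);C(\R))$ for every $1\leq m\leq M$, then
\[
\|\Phi(u)-\Phi(v)\|_*\leq\tfrac12\|u-v\|_*.
\]
\end{lem}

\begin{proof}
We use \eqref{linear} and then apply \eqref{Holder} on each interval of the partition:
\begin{align*}
\|\Phi(u)-\Phi(v)\|_{X_{t_m}}&\lesssim\|g\|_{L^1}\sup_{y\in\R}\bigl\|N(u(\cdot,y))-N(v(\cdot,y))\bigr\|_{L^{4/3}(0,t_m)}\\
&\lesssim\|g\|_{L^1}\,\eta^2\sum_{j=1}^m\|u-v\|_{X_{t_j}}\leq\|g\|_{L^1}\,\eta^2\,2^{m+1}\|u-v\|_*.
\end{align*}
The implicit constants are absolute, so it suffices to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conc}]
Suppose that $u$ and $v$ solve \eqref{NLSg} on $[0,T]$ with the same data, and extend them by zero. They satisfy the hypothesis of Lemma~\ref{l:contraction} for some partition with $t_M=T$. So $\|u-v\|_*\leq\frac12\|u-v\|_*<\infty$, which proves uniqueness.

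For existence, choose a partition with $t_M=\infty$ such that $\psi$ has norm at most $\eta$ in each $L^4([t_{m-1},t_m);C(\R))$. Then $2^{-M}\|u\|_X\leq\|u\|_*\leq\|u\|_X$, and so Lemma~\ref{l:contraction} applies to any two elements of the closed ball
\[
B:=\bigl\{u\in X:\|u-\psi\|_*\leq2^{-M}\eta\bigr\}.
\]
By \eqref{error}, there are $\eps_0,r>0$ such that $\|\Phi(\psi)-\psi\|_*\leq2^{-M-1}\eta$ whenever $\eps\leq\eps_0$ and $\|\phi_0-\psi_0\|_{L^2}\leq r$. In that case $\Phi$ is a contraction of $B$ into itself. Its fixed point $\phi^\eps$ solves \eqref{NLSg} on $[0,\infty)$, and it scatters because it lies in $X$.

As the contraction constant is $\frac12$, we have $\|\phi^\eps-\psi\|_*\leq2\|\Phi(\psi)-\psi\|_*$, so \eqref{converge} follows from \eqref{error}. For the same reason, the fixed points with data $\phi_0$ and $\tilde\phi_0$ satisfy
\[
\|\phi^\eps-\tilde\phi^\eps\|_*\leq2\bigl\|e^{it\p_x^2}(\phi_0-\tilde\phi_0)\bigr\|_*\lesssim\|\phi_0-\tilde\phi_0\|_{L^2},
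\]
which is the asserted Lipschitz dependence.
\end{proof}

\end{document}
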